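\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A^\infty}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\op}{\mathrm{op}}

\title[The higher APS theorem for proper actions]{A short proof of the higher
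Atiyah--Patodi--Singer index theorem for proper actions of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Piazza and Posthuma proved an Atiyah--Patodi--Singer formula for the higher
$C^*$-indices of a Dirac operator on a manifold with boundary, invariant under a
proper cocompact action of a Lie group with the Rapid Decay property. We reprove
their theorem, with the same higher eta invariant, using only Schwartz functions
of the Dirac operator. A function supported in the spectral gap of the boundary
operator gives the smooth index class directly, and a line segment joins it to
the Gaussian. No $b$-calculus, resolvent analysis, relative $K$-theory or
excision is needed. The small time limit reduces to an integration by parts in a
Gaussian integral.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let a Lie group $G$ with finitely many components act properly and cocompactly on
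an even-dimensional manifold $M_0$. Consider an invariant Dirac operator $D$ on a
Clifford module $E$. If $M_0$ has no boundary, the pairing of the index of $D$
with a differentiable group cocycle was computed by Pflaum, Posthuma and Tang
\cite{PPT}. Piazza and Posthuma \cite{PP1} extended this to the $C^*$-index under
the Rapid Decay (RD) condition, following the model of Connes and Moscovici
\cite{CM}.

Suppose now that $M_0$ has a boundary, near which all structures are products.
Attaching a cylindrical end gives a complete manifold $M$. Put
$c_p=(-1)^p(2p)!/p!$. The main result of \cite{PP2} is the following; the notation
is explained in the text.

\begin{maintheorem}[Piazza--Posthuma]
Suppose that the boundary operator $D_\partial$ is invertible on $L^2$.
\begin{enumerate}
\item The operator $D$ has an index class
\[
\Ind(D)\in K_0(C^*(M_0\subset M,E)^G)\cong K_0(C^*(M_0,E)^G).
\]
\item If $G$ has property RD, then $C^*(M_0\subset M,E)^G$ contains a dense
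holomorphically closed subalgebra $\cA$, and $\Ind(D)$ is represented by a class
$\Ind_\infty(D)\in K_0(\cA)$.
\item In that case each $\varphi\in Z^{2p}_{\rm diff}(G)$ of polynomial growth
gives a cyclic cocycle $\tau_\varphi$ on $\cA$, and so a higher index
$\Ind_\varphi(D)=c_p\langle[\tau_\varphi],\Ind_\infty(D)\rangle$.
\item The integral defining the higher eta invariant $\eta_\varphi(D_\partial)$
converges, and
\[
\Ind_\varphi(D)=\int_{M_0}\chi\,\AS(M_0)\wedge\omega_\varphi
-\frac12\,\eta_\varphi(D_\partial).
\]
The integral over $M_0$ can equally be taken over $M$.
\end{enumerate}
\end{maintheorem}

\emph{Our purpose is to give a short and self-contained proof of this theorem.}

\medskip
The original proof adapts the method of Moriyoshi and Piazza \cite{MP} and of
Gorokhovsky, Moriyoshi and Piazza \cite{GMP}. It builds an equivariant
$b$-calculus with bounds, enlarges it by rapidly decreasing kernels, and places
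the heat operator in it by a study of the resolvent. It then constructs a relative
index class, compares it with $\Ind_\infty(D)$ by excision, and extends a relative
cocycle defined through the $b$-trace. The later paper \cite{PPST} keeps this
framework and supplies further large time estimates. We replace all of this by
three observations.

First, every even Schwartz function $w$ with $w(0)=1$ defines a Connes--Skandalis
idempotent $P_w(D)$, and these functions form a convex set. The Gaussian gives the
Connes--Moscovici idempotent. A function supported in the spectral gap of
$D_\partial$ gives an idempotent that is trivial on the cylinder, and hence
represents the smooth index class as it stands.

Second, one estimate (Lemma \ref{lem:calculus}) controls all Schwartz functions of
$D$, for small and large time and along the end. We can therefore truncate
$\tau_\varphi$ at depth $r$ in the end, differentiate along a path of idempotents,
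and let $r\to\infty$. The eta cocycle appears as the limit of the coboundary.

Third, after Getzler rescaling the local term is a Gaussian integral that can be
evaluated by parts. A reflection of the cylinder shows that only its supertrace
part is needed.

\medskip
Many of the ingredients are borrowed. The index class defined by functions
supported in the gap is Roe's \cite{Roe}, used for proper actions in \cite{HWW}.
Kernel estimates by finite propagation go back to \cite{CGT}; see \cite{GHW} for
a recent use in higher index theory. Estimating cocycles by RD is the method of
Jolissaint and of \cite{CM}, and the spectral radius argument in Proposition
\ref{prop:algebra} is Lafforgue's \cite{Laf}. The eta cocycle, its relation to a
sharp cut-off, and its transgression come from \cite{MP,GMP,PP2}; see also
\cite{LMP}. Theorem \ref{thm:local} is a pointwise version of the localized index
theorem of \cite{CM,MW}, and rescaled products of heat kernels are also used in
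\cite{LY}. What we add is the way of combining these ideas, together with the
computation in Section \ref{sec:local}.

We use no result of \cite{PP1,PP2,PPT}. Apart from standard facts about wave
equations, elliptic estimates and $K$-theory, we quote only the unimodularity of
RD groups, a criterion for holomorphic closedness, and Getzler's theorem on the
ordinary heat kernel.

\medskip
\noindent{\bf Plan of the paper.} Section \ref{sec:prelim} fixes the setting.
Parts (1), (2) and (3) of the theorem are proved in Sections \ref{sec:index},
\ref{sec:smooth} and \ref{sec:cocycles}. Section \ref{sec:local} computes the
small time limit, and Section \ref{sec:aps} proves part (4).

\section{Geometric preliminaries}\label{sec:prelim}

\subsection{Cylindrical ends and Dirac operators}
Let $n=\dim M_0$ and $N=\partial M_0$. The bundle $E=E^+\oplus E^-$ is an
equivariant Hermitian Clifford module with an invariant Clifford connection. Its
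grading operator is $\gamma$, and $e_1=(1-\gamma)/2$. Put
\[
M=M_0\cup_N\big((-\infty,0]\times N\big),\qquad Z=\RR\times N.
\]
We write $s$ for the real coordinate, extended by $0$ on $M_0$, and $\theta_r$ for
the characteristic function of $\{s\ge -r\}$. On $M$ this set is called $M_r$. The
letter $X$ stands for either $M$ or $Z$, and $d(x,y)$ is the Riemannian distance.
The Dirac operator on $Z$ is $D_\cyl$, or just $D$ in statements about $X$.

Fix $\alpha>0$ with $D_\partial^2\ge\alpha^2$. Then
$D_\cyl^2=-\partial_s^2+D_\partial^2\ge\alpha^2$.

Fix also a cut-off function $\chi\ge0$ in $C_c^\infty(M_0)$ that is independent of
the normal variable near $N$, and extend it to $M$ and $Z$ independently of $s$.
With $\chi_g(x)=\chi(g^{-1}x)$ we have $\int_G\chi_g\,dg=1$.

\subsection{Finite propagation}
Let $\cS$ be the Schwartz space of $\RR$. Choose a real even
$\beta\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For $\psi\in\cS$ let
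$\psi^{(r)}$ have Fourier transform $\beta(\cdot/r)\hat\psi$, and let
$\psi_t(\lambda)=\psi(t\lambda)$. The symbol $O(r^{-\infty})$ means $O(r^{-j})$
for every $j$.

\begin{lemma}\label{lem:fp}
\textup{(a)} The kernel of $\psi^{(r)}(D)$ is smooth and vanishes where
$d(x,y)\ge r$. If $s(x)\le-r$, its row at $x$ is the same on $M$ as on $Z$.

\textup{(b)} As $r\to\infty$, $\psi-\psi^{(r)}=O(r^{-\infty})$ in $\cS$, uniformly
for $\psi$ in bounded sets. For $t\le1$, each seminorm of $\psi_t$ is bounded by a
power of $1/t$, and $\psi_t-(\psi_t)^{(r)}=O((t/r)^\infty)$ in $\cS$ when $r$ is
bounded away from $0$.
\end{lemma}

\begin{proof}
For (a), write $\psi^{(r)}(D)$ as an integral of the wave operators $e^{iuD}$,
$|u|<r$, and use unit propagation speed and uniqueness for the wave equation. The
first claim of (b) is clear on the Fourier side. Dilation by $t$ costs a fixed
power of $1/t$ in each seminorm, and $(\psi_t)^{(r)}=(\psi^{(r/t)})_t$. This gives
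the rest.
\end{proof}

\subsection{A family of idempotents}
Let $\cB$ be the algebra of $2\times2$ matrices over $\cS$ with even diagonal and
odd off-diagonal entries. Let $\widetilde\cB$ be obtained by adjoining the
constant diagonal matrices. Substituting $D$ for the variable defines a
homomorphism $B\mapsto B(D)$ from $\widetilde\cB$ to operators on
$L^2(E^+)\oplus L^2(E^-)$.

Let $\cW$ be the convex set of real even $w\in\cS$ with $w(0)=1$. Let $\cW_\alpha$
consist of those with compact support in $(-\alpha,\alpha)$. For $w\in\cW$ put
\[
P_w(\lambda)=\begin{pmatrix}w^2& w(1-w^2)/\lambda\\
\lambda w&1-w^2\end{pmatrix}\in e_1+\cB .
\]
This matrix has trace $1$ and determinant $0$, so it is idempotent. It varies
smoothly along segments in $\cW$. For $w=e^{-\lambda^2/2}$ we write $P_w=V$; then
$V(D)$ is the Connes--Moscovici idempotent. We put $V_t=V(t\,\cdot)$.

\section{The $C^*$-index class}\label{sec:index}

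The Roe algebra $\cC=C^*(M_0\subset M,E)^G$ is the norm closure of the invariant,
locally compact operators on $L^2(M,E)$ with $G$-compact support in $M\times M$.
These are the ones of finite propagation that are supported near $M_0$.

\begin{lemma}\label{lem:roe}
If $\psi\in C_c^\infty(-\alpha,\alpha)$, then $\psi(D)\in\cC$.
\end{lemma}

\begin{proof}
Since $\psi(D_\cyl)=0$, Lemma \ref{lem:fp} gives
\[
\|(1-\theta_r)\psi^{(r)}(D)\|\le\|\psi^{(r)}(D_\cyl)\|
\le\sup|\psi-\psi^{(r)}|\to0 .
\]
Taking adjoints gives the same with $1-\theta_r$ on the right. So $\psi(D)$ is the
norm limit of the operators $\theta_r\psi^{(r)}(D)\theta_r\in\cC$.
\end{proof}

The algebra $\cC+\CC+\CC\gamma$ is a split extension of $\CC^2$ by $\cC$. Thus for
$v\in\cW_\alpha$ we may define
\begin{equation}\label{eq:index}
\Ind(D)=[P_v(D)]-[e_1]\in K_0(\cC).
\end{equation}
By homotopy invariance this is independent of $v$, and it is unchanged if $D$ is
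replaced by $tD$ with $t\ge1$.

The algebra $C^*(M_0,E)^G$ is the corner $\theta_0\cC\theta_0$. Stretching the
collar gives invariant partial isometries $U_r$ of finite propagation with
$U_r^*U_r=\theta_0$ and $U_rU_r^*=\theta_r$. They are multipliers of $\cC$, and
$\bigcup_r\theta_r\cC\theta_r$ is dense in $\cC$. So the corner is full, and its
inclusion induces an isomorphism in $K$-theory. This proves part (1).

\begin{remark}
$P_v(D)$ is the Connes--Skandalis idempotent of the parametrix $(1-v(D))/D$, whose
remainders are $v(D)$. The class in \cite{PP2} is defined by the same formula from
another parametrix modulo $\cC$. The segment between the two parametrices gives a
homotopy of idempotents, so the classes agree.
\end{remark}

\section{The smooth index class}\label{sec:smooth}

From now on $G$ has property RD for a continuous length function $L$. This means
that for some $m_0$,
\[
\|u*a\|_{L^2(G)}\le C\|(1+L)^{m_0}u\|_{L^2(G)}\|a\|_{L^2(G)} .
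\]
Such a group is unimodular \cite{JS}. Consequently, for an invariant function
$\Phi$ on $X\times X$ that is nonnegative, or makes either side absolutely
convergent,
\begin{equation}\label{eq:swap}
\iint\chi(x)\Phi(x,y)\,dx\,dy=\iint\chi(y)\Phi(x,y)\,dx\,dy .
\end{equation}
To see this, insert $1=\int\chi_g(y)\,dg$, translate by $g$, and replace $g$ by
$g^{-1}$.

\subsection{Weighted norms on kernels}
Define a symmetric invariant weight on $X\times X$ by
\[
\varrho(x,y)=1+|s(x)-s(y)|+\iint\chi_g(x)\chi_h(y)L(g^{-1}h)\,dg\,dh .
\]
It satisfies the triangle inequality. By properness and cocompactness it is
bounded where $d\le1$, so $\varrho\le C(1+d)$. For the same reason
$L(g^{-1}g')\le C$ whenever $\chi_g(x)\chi_{g'}(x)\ne0$. Hence
\begin{equation}\label{eq:weight}
1+L(g^{-1}h)\le C\varrho(x,y)\qquad\text{if }\chi_g(x)\chi_h(y)\ne0 .
\end{equation}
For an invariant measurable kernel $A$, let $|A|$ be the scalar kernel given by
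the fibrewise Hilbert--Schmidt norm. Put
\begin{gather*}
|A|_m(x)^2=\int|A|(x,y)^2\varrho(x,y)^{2m}dy,\qquad
\nu_m(A)^2=\int\chi\,|A|_m^2,\\
\mu_m(A)=\sup\varrho^m|A|+\sup|A|_m+\sup|A^*|_m .
\end{gather*}
By \eqref{eq:swap}, $\nu_m(A^*)=\nu_m(A)$. The norms $\nu_m$ require decay along
the end, and the norms $\mu_m$ do not.

\begin{lemma}\label{lem:rd}
The operator on $L^2(X)$ with kernel $|A|$ has norm at most $C\nu_{m_0}(A)$, and
also at most $C\mu_{m_0+2}(A)$.
\end{lemma}

\begin{proof}
Let $u(g)^2=\iint\chi(x)\chi_g(y)|A|^2$. By \eqref{eq:weight},
$\|(1+L)^{m_0}u\|\le C\nu_{m_0}(A)$. For nonnegative $\zeta,\zeta'\in L^2(X)$ put
$a(g)=\|\chi_g^{1/2}\zeta\|$ and $a'(g)=\|\chi_g^{1/2}\zeta'\|$, so that
$\|a\|=\|\zeta\|$ and $\|a'\|=\|\zeta'\|$. Insert $\int\chi_g\,dg=1$ in both
variables, and apply Cauchy--Schwarz and then RD:
\[
\langle\zeta,|A|\zeta'\rangle\le\iint a(g)\,u(g^{-1}h)\,a'(h)\,dg\,dh
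\le C\nu_{m_0}(A)\|\zeta\|\|\zeta'\| .
\]
For the second bound cut $X$ into the slabs $\{i\le s<i+1\}$, over which
$\int\chi$ is uniformly bounded. The $(i,j)$ block of $A$ has $\nu_{m_0}$-norm at
most $C(1+|i-j|)^{-2}\mu_{m_0+2}(A)$. Apply the first bound to each block and sum
by Schur's test.
\end{proof}

\subsection{A holomorphically closed subalgebra}
Let $\cH$ be the Fr\'echet space of invariant kernels on $M$ for which every
$\nu_m$ is finite. Let $\cA$ be the linear span of the products $AB$ with
$A,B\in\cH$. (Products are taken only so that the trace is defined in degree $0$.)

\begin{proposition}\label{prop:algebra}
$\cH$ and $\cA$ are dense subalgebras of $\cC$. They, and the matrix algebras over
them, are closed under holomorphic functional calculus. In particular
$K_0(\cA)\cong K_0(\cC)$.
\end{proposition}

\begin{proof}
A kernel in $\cH$ is the limit in $\cH$ of its restrictions to $G$-compact sets,
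and these lie in $\cC$. So $\cH\subset\cC$ by Lemma \ref{lem:rd}.

For density, let $A\in\cC$ have $G$-compact support. Then
$A=\int g(\chi A)g^{-1}dg$, and $\chi A$ is a compact operator supported in
$Y\times Y$ for some compact $Y$. On operators $T$ with this support,
Cauchy--Schwarz gives $\|\int gTg^{-1}dg\|\le C_Y\|T\|$. Approximate $\chi A$ by
such $T$ with bounded kernels. Their averages lie in $\cH$ and approximate $A$.

Since $\nu_0(A)$ is the Hilbert--Schmidt norm of $\chi^{1/2}A$, we have
$\nu_0(AB)\le\nu_0(A)\|B\|$. Taking adjoints, $\nu_0(AB)\le\|A\|\nu_0(B)$. Combine
this with Lemma \ref{lem:rd} and the inequality
$\varrho(x_0,x_q)^m\le q^m\sum_i\varrho(x_{i-1},x_i)^m$ to get
\begin{equation}\label{eq:product}
\nu_m(A_1\cdots A_q)\le q^m\sum_i\nu_m(A_i)\prod_{j\ne i}C\nu_{m_0}(A_j).
\end{equation}
So $\cH$ is a Fr\'echet algebra, with submultiplicative norms.

Let $r_m=\limsup_q\nu_m(A^q)^{1/q}$. Grouping the factors of $A^q$ in blocks of
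length $l$, \eqref{eq:product} gives $r_m\le(C\nu_{m_0}(A^l))^{1/l}$ for every
$l$. Hence $r_m\le r_{m_0}<\infty$ for all $m$. Moreover $r_0\le\|A\|$ and
$\nu_{m_0}^2\le\nu_0\nu_{2m_0}$, so $r_{m_0}^2\le\|A\|\,r_{m_0}$. Therefore
$r_m\le\|A\|$ for all $m$, and $\sum_{q\ge1}A^q$ converges in $\cH$ whenever
$\|A\|<1$. By density, the unitalization of $\cH$ is closed under inverses in that
of $\cC$. A dense Fr\'echet subalgebra with this property is holomorphically
closed, and so are its matrix algebras \cite{Sch}.

Finally, $\cA$ is dense because $\cH$ is. If $A$ is a matrix over $\cA$ and $F$ is
holomorphic with $F(0)=0$, write $F(\lambda)=F'(0)\lambda+\lambda F_1(\lambda)$
with $F_1(0)=0$. Then $F(A)=F'(0)A+AF_1(A)$ is a matrix over $\cA$.
\end{proof}

\subsection{Functions of the Dirac operator}

\begin{lemma}\label{lem:calculus}
For each $m$, $\psi\mapsto\mu_m(\psi(D))$ is a continuous seminorm on $\cS$.
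\end{lemma}

\begin{proof}
The elliptic estimate $|\zeta(x)|\le C\|(1+D^2)^{n/2}\zeta\|$ holds uniformly in
$x\in X$, by cocompactness and translation invariance along the end. Applying it
in one or both variables gives $\mu_0(\psi(D))\le Cq(\psi)$, where
$q(\psi)=\sup(1+\lambda^2)^n|\psi|$. If $\hat\psi$ is supported in $(-r,r)$, the
kernel vanishes where $d\ge r$, so $\mu_m(\psi(D))\le C(1+r)^mq(\psi)$. In general
write $\psi=\psi^{(1)}+\sum_{j\ge0}(\psi^{(2^{j+1})}-\psi^{(2^j)})$. By Lemma
\ref{lem:fp}(b), the resulting series of bounds converges uniformly for $\psi$ in
bounded subsets of $\cS$.
\end{proof}

\begin{proposition}\label{prop:smooth}
If $\psi\in C_c^\infty(-\alpha,\alpha)$, then $\psi(D)\in\cA$.
\end{proposition}

\begin{proof}
Let $s(x)=-r$. Since $\psi(D_\cyl)=0$, Lemma \ref{lem:fp}(a) shows that the row of
$\psi(D)$ at $x$ is the row of $(\psi-\psi^{(r)})(D)$ minus the row of
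$(\psi-\psi^{(r)})(D_\cyl)$. By Lemmas \ref{lem:fp}(b) and \ref{lem:calculus},
$|\psi(D)|_m(x)$ is bounded and is $O(r^{-\infty})$. So $\psi(D)\in\cH$. Finally,
$\psi$ is a product of two functions in $C_c^\infty(-\alpha,\alpha)$.
\end{proof}

Thus \eqref{eq:index} itself defines a class $\Ind_\infty(D)\in K_0(\cA)$
representing $\Ind(D)$. This proves part (2).

\section{Cyclic cocycles and the eta cocycle}\label{sec:cocycles}

\subsection{The cyclic cocycle}
Let $k=2p$, and let $\varphi$ be a smooth homogeneous $k$-cocycle with
$|\varphi(g_0,\dots,g_k)|\le C\prod_i(1+L(g_{i-1}^{-1}g_i))^m$ for some $m$. As in
\cite{CM,GMP} we take $\varphi$ alternating. An arbitrary cocycle is first
replaced by its antisymmetrization, which has the same class and again has
polynomial growth. Put
\[
f(x_0,\dots,x_k)=\int_{G^{k+1}}\chi_{g_0}(x_0)\cdots\chi_{g_k}(x_k)\,
\varphi(g_0,\dots,g_k)\,dg,
\]
and $\omega_\varphi=(d_1\cdots d_kf)|_{\rm diagonal}$, where $d_i$ is the
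differential in $x_i$. We use only the following properties of $f$.
\begin{itemize}
\item It is smooth and invariant, and independent of $s$ in each variable along
the end.
\item It is cyclically symmetric, vanishes when two neighbouring arguments
coincide, and satisfies $\sum_j(-1)^jf(x_0,\dots,\widehat{x_j},\dots,x_{k+1})=0$.
\item It satisfies $|f|\le C\prod_i\varrho(x_{i-1},x_i)^m$, by \eqref{eq:weight}.
\end{itemize}

Let $c$ be an invariant function on $X^{l+1}$ with
$|c|\le C\prod_{i=0}^l\varrho(x_i,x_{i+1})^m$, where $x_{l+1}=x_0$. Define an
invariant function of $x_0$ by
\[
[c\,|\,A_0,\dots,A_l](x_0)=\int c(x_0,\dots,x_l)
\tr\big(A_0(x_0,x_1)\cdots A_l(x_l,x_0)\big)\,dx_1\cdots dx_l .
\]
For $l\ge1$ the integral of the absolute value is at most
\[
C\,|A_0|_m(x_0)\,|A_l^*|_m(x_0)\prod_{0<i<l}\big\|\,\varrho^m|A_i|\,\big\| .
\]
By Lemma \ref{lem:rd} and Cauchy--Schwarz, for $m'$ large enough,
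\begin{align}
\sup\big|[c\,|\,A_0,\dots,A_l]\big|&\le C\prod_i\mu_{m'}(A_i),\label{eq:mu}\\
\int\chi\,\big|[c\,|\,A_0,\dots,A_l]\big|&\le C\prod_i\nu_{m'}(A_i).\label{eq:nu}
\end{align}
These bounds also hold with absolute values inside the integrals, and
\eqref{eq:mu} is trivial for $l=0$. We may therefore define on $\cA$
\begin{equation}\label{eq:tau}
\tau_\varphi(A_0,\dots,A_k)=\int_M\chi\,[f\,|\,A_0,\dots,A_k].
\end{equation}
For $k=0$ the function $f$ is a constant, and \eqref{eq:tau} means
$f\Tr(\chi^{1/2}A_0\chi^{1/2})$. This is finite because
$\Tr(\chi^{1/2}AB\chi^{1/2})=\int\chi\,[1\,|\,A,B]$ for $A,B\in\cH$.

We also allow $1$ and $\gamma$ as arguments, with their distributional kernels.
Such an argument only identifies two neighbouring variables, so the estimates
still apply. For $k>0$ these arguments contribute nothing to \eqref{eq:tau},
because $f$ then vanishes. For $k=0$ we set $\tau_\varphi(1)=\tau_\varphi(\gamma)=0$.

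Let $\tau_\theta$ denote \eqref{eq:tau} with $\chi$ replaced by $\theta\chi$. We
consider it on $\cA+\CC+\CC\gamma$ if $\theta=1$, and on $\widetilde\cB(D)$ if
$\theta=\theta_r$. In the second case it is finite by \eqref{eq:mu} and Lemma
\ref{lem:calculus}, and we call it $\tau_r$.

\begin{lemma}\label{lem:coboundary}
In both cases the Hochschild coboundary of $\tau_\theta$ is
\[
b\tau_\theta(A_0,\dots,A_{k+1})=\int\chi\,
\big[(\theta(x_0)-\theta(x_{k+1}))f(x_1,\dots,x_{k+1})\,\big|\,A_0,\dots,A_{k+1}\big].
\]
\end{lemma}

\begin{proof}
For $0\le i\le k$, the term containing $A_iA_{i+1}$ corresponds to the function
$(-1)^i\theta(x_0)f(x_0,\dots,\widehat{x_{i+1}},\dots,x_{k+1})$. By the cocycle
identity these add up to $\theta(x_0)f(x_1,\dots,x_{k+1})$. In the last term, move
$\chi$ from $x_{k+1}$ to $x_0$ by \eqref{eq:swap} and use the cyclic symmetry of
$f$. This gives $-\theta(x_{k+1})f(x_1,\dots,x_{k+1})$.
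\end{proof}

Taking $\theta=1$ gives $b\tau_\varphi=0$, and $\tau_\varphi$ is cyclic by
\eqref{eq:swap}. This proves part (3). For an idempotent $P\in e_1+\cB$ write
\[
\ch(P)=[f\,|\,P(D)-e_1,\dots,P(D)-e_1],\qquad
\tau_r(P)=\tau_r(P(D),\dots,P(D))=\int_{M_r}\chi\ch(P).
\]
Then for $v\in\cW_\alpha$ and $t\ge1$,
\begin{equation}\label{eq:pairing}
\langle[\tau_\varphi],\Ind_\infty(D)\rangle=\lim_{r\to\infty}\tau_r(P_v(t\,\cdot)).
\end{equation}

\subsection{The eta cocycle and transgression}
For $B_i\in\widetilde\cB$, evaluated at $D_\cyl$, define
\[
\sigma_\varphi(B_0,\dots,B_{k+1})=\int_{\{0\}\times N}\chi\,
\big[(s(x_0)-s(x_{k+1}))f(x_1,\dots,x_{k+1})\,\big|\,B_0,\dots,B_{k+1}\big].
\]
For a smooth path $P_t$ of idempotents in $e_1+\cB$ put
\[
\xi(P_t)=\sum_{i=0}^k(-1)^i\sigma_\varphi\big(P_t-\tfrac12,
\underbrace{P_t,\dots,P_t}_{i},[\dot P_t,P_t],P_t,\dots,P_t\big).
\]

\begin{definition}\label{def:eta}
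The higher eta invariant is
$\eta_\varphi(D_\partial)=2c_p\lim_{t\downarrow0}\int_t^\infty\xi(V_u)\,du$.
\end{definition}

\begin{proposition}\label{prop:transgression}
For every smooth path $P_t$, $t_0\le t\le t_1$, of idempotents in $e_1+\cB$,
\[
\lim_{r\to\infty}\big(\tau_r(P_{t_0})-\tau_r(P_{t_1})\big)=\int_{t_0}^{t_1}\xi(P_t)\,dt .
\]
\end{proposition}

\begin{proof}
Put $\epsilon=P_t-\frac12$ and $h=[\dot P_t,P_t]$. Then $\epsilon^2=\frac14$ and
$h\epsilon=-\epsilon h=\frac12\dot P_t$. Let $T_i$ be the value of $\tau_r$ with
$\dot P_t$ in slot $i$ and $\epsilon$ in the other slots, and let $T_{k+1}=T_0$.
Recall that $\tau_r$ vanishes if any argument is a scalar. So with $h$ in slot
$i+1$, only two terms of the coboundary survive:
\[
(-1)^i\,b\tau_r(\epsilon,\dots,\epsilon,h,\epsilon,\dots,\epsilon)
=-\tfrac12(T_i+T_{i+1}).
\]
Outside slot $0$ we may replace $\epsilon$ by $P_t$. Summing over $0\le i\le k$,
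we find that $-\frac d{dt}\tau_r(P_t)$ is given by the formula for $\xi(P_t)$ with
$b\tau_r$ in place of $\sigma_\varphi$.

It remains to show that $b\tau_r\to\sigma_\varphi$, with a bound uniform in $r$.
If $\theta_r(x)\ne\theta_r(y)$ then $\varrho(x,y)\ge1+|s(x)+r|$. Hence
\[
|\theta_r(x)-\theta_r(y)|\le\varrho(x,y)^2\,(1+|s(x)+r|)^{-2}.
\]
The integral of $\chi(1+|s+r|)^{-2}$ is bounded in $r$. So Lemma
\ref{lem:coboundary}, \eqref{eq:mu} and Lemma \ref{lem:calculus} show that the
$b\tau_r$ are equicontinuous on $\widetilde\cB$, and $\sigma_\varphi$ is
continuous. By density we may assume that the nonconstant parts of the $B_i$ have
compactly supported Fourier transforms. For large $r$, the integral in Lemma
\ref{lem:coboundary} then equals the same integral on $Z$. On $Z$, translate all
points together by $u\in\RR$ and use
$\int(\theta_r(s+u)-\theta_r(s'+u))\,du=s-s'$. The result is
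$\sigma_\varphi(B_0,\dots,B_{k+1})$. Dominated convergence in $t$ finishes the proof.
\end{proof}

\begin{remark}
These are the objects of \cite{PP2}.

(a) The smooth algebra used there is contained in $\cH$, and its cocycle is given
by the same integral. So the higher indices agree. The formulas there that use a
slice $S$ for a maximal compact subgroup $K$ correspond to
\[
f(g_0z_0,\dots,g_kz_k)=\int_{K^{k+1}}\varphi(g_0h_0,\dots,g_kh_k)\,dh,
\qquad z_i\in S .
\]
This function also has the three properties listed above. Our proof applies to
either choice of $f$, provided $\omega_\varphi$ is formed from the same one.

(b) Fourier transformation in $s$ turns $s(x_0)-s(x_{k+1})$ into
$-i\partial_\lambda$ acting on the last indicial family. Thus $\sigma_\varphi$ is
the eta cocycle of \cite{PP2}, with the constant $1/2\pi i$ that the $b$-trace
formula produces there. Definition \ref{def:eta} pairs it with the transgressed
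Chern character of the path $V(tD_\cyl)$. We have written the signs and the shift
by $\frac12$ in full, as in \cite[\S2.3]{GMP}; the formula in \cite{PP2} leaves
them implicit.

(c) For the cyclic cochains of \cite{PP2}, antisymmetrization does not change
$\omega_\varphi$. Some such normalization is unavoidable. The constant $2$-cocycle
$1$ has $\omega_\varphi=0$, but inserted unmodified in \eqref{eq:tau} it would
give the von Neumann index.
\end{remark}

\section{Getzler rescaling}\label{sec:local}

We follow the conventions of \cite{BGV}. Identify $\End E_x$ with
$\Lambda T_x^*M\otimes\End_{\rm Cl}E_x$, so that
$\str a=(-2i)^{n/2}\str_{E/S}a_{[n]}$. Let $R=(R_{ij})$ be the Riemannian
curvature, viewed as a matrix of $2$-forms, and let $F$ be the twisting curvature.
The normalized Atiyah--Singer form is given in degree $n-2p$ by
\[
\AS(M)_{[n-2p]}=(-1)^p(2\pi i)^{-n/2}\big(\widehat A(R)\str_{E/S}e^{-F}\big)_{[n-2p]} .
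\]
This is $(\pm2\pi i)^{-p}$ times the usual characteristic form, as in \cite{PP2};
the sign depends only on the conventions for chirality and Chern character. Forms
of top degree are read as densities. A superscript $\op$ means that the grading
$\gamma$ has been replaced by $-\gamma$.

\begin{theorem}\label{thm:local}
As $t\downarrow0$, pointwise and boundedly on compact subsets of $M$,
\[
\tfrac12\big(\ch(V_t)-\ch^\op(V_t)\big)\,dx\longrightarrow
c_p^{-1}\big(\AS(M)\wedge\omega_\varphi\big)_{[n]} .
\]
\end{theorem}

\subsection{The rescaled heat kernel}
Let $\delta_t$ multiply the part of degree $l$ by $t^{-l}$. It transports the
Clifford product to a product that tends to the exterior product as $t\to0$.

We recall Getzler's theorem (\cite{Get}, \cite[Chapter 4]{BGV}). It is local, and
so applies on $M$. Let $\kappa_u(x,v)\in\End E_x$ be the kernel of $e^{-uD^2}$ at
$(\exp_xv,x)$, parallel transported to $x$. For small $v$ there is an expansion
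\[
\kappa_u(x,v)\sim(4\pi u)^{-n/2}e^{-|v|^2/4u}\sum_{j\ge0}u^j\Theta_j(x,v),
\qquad u\downarrow0,
\]
which may be differentiated in $v$. The degree $l$ part of $\Theta_j$ is
$O(|v|^{l-2j})$. Moreover $t^n\delta_t\kappa_{ut^2}(x,tv)$ converges, with its
$v$-derivatives and locally uniformly in $(x,u,v)$, to the Mehler kernel
\[
H_u(v)=(4\pi u)^{-n/2}\widehat A(uR)
\exp\Big(-\frac1{4u}\Big\langle v,\frac{uR}2\coth\frac{uR}2\,v\Big\rangle-uF\Big).
\]

Now fix $x$, use normal coordinates at $x$, and trivialize $E$ along radial
geodesics. For a kernel $A$ put $A^{[t]}(y,z)=t^n\delta_tA(ty,tz)$. Write
$d_y=\sum_ie^i\wedge\partial/\partial y^i$, and $y^\flat$ for the $1$-form dual
to $y$.

\begin{lemma}\label{lem:two-point}
There is a constant $a$ such that, with $K_u(y,z)=e^{a\langle y,Rz\rangle}H_u(y-z)$,
\[
\big(e^{-ut^2D^2}\big)^{[t]}\to K_u,\qquad
t\,\big(tDe^{-ut^2D^2}\big)^{[t]}\to-\frac{(y-z)^\flat}{2u}K_u .
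\]
For small $\varepsilon$ and $|y|,|z|\le\varepsilon/t$, both left sides are at most
$C_j(1+|y|+|z|)^n(1+|y-z|)^{-j}$ for every $j$, locally uniformly in $x$ and
$u>0$. Furthermore
\begin{equation}\label{eq:dK}
d_yK_u=-d_zK_u=-\frac{(y-z)^\flat}{2u}K_u .
\end{equation}
\end{lemma}

\begin{proof}
The Bianchi identity says that $\sum_ie^i\wedge R_{ij}=0$. So in the exponent of
$K_u$, only $-|y-z|^2/4u$ survives $d_y$ or $d_z$. This gives \eqref{eq:dK}.

Suppose first that $z=0$. The first limit is Getzler's. By the vanishing of the
$\Theta_j$, each rescaled term of the expansion is bounded by a polynomial times a
Gaussian. The remainder is as high a power of $t$ as we wish, and
$t\le\varepsilon/|y|$. This gives rapid decay in $y$, also for the derivatives.
The rescaled operator $t^2D$ has coefficients $O(1+|y|)$. It tends to
$\sum_ie^i\wedge(\partial_i+\frac14\sum_jR_{ij}y^j)$, which equals $d_y$ by the
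Bianchi identity. So the second limit and its bound follow.

For general $z$, apply this case at the base point $\exp_x(tz)$. Changing to the
trivialization based at $x$ multiplies the kernels by the holonomy around the
geodesic triangle $(0,tz,ty)$. Locally $E$ is a twisted spinor bundle with a
product connection, so this holonomy is $\exp(\Omega)\otimes U$. Here $U$ is
unitary and tends to $1$, while $\Omega$ has Clifford degree $2$ and satisfies
$|\Omega|\le Ct^2(|y|+|z|)^2$. To leading order $\Omega$ is the spinor curvature
of the triangle, so $t^{-2}\Omega\to a\langle y,Rz\rangle$ for a constant $a$.
Thus the rescaled holonomy tends to $e^{a\langle y,Rz\rangle}$ and is at most
$C(1+|y|+|z|)^n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
The blocks of $V(tD)-e_1$ are the restrictions of the operators
\[
A_{\pm\pm}=\pm e^{-t^2D^2},\qquad A_{-+}=tDe^{-t^2D^2/2},\qquad
A_{+-}=\int_{1/2}^{3/2}tDe^{-ut^2D^2}\,du .
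\]
Reversing the grading exchanges the traces over $E^+$ and $E^-$. Hence
$\ch(V_t)-\ch^\op(V_t)$ at $x_0=x$ is the sum over
$(\epsilon_0,\dots,\epsilon_k)\in\{\pm\}^{k+1}$ of
\begin{equation}\label{eq:word}
\epsilon_0\int f(x_0,\dots,x_k)\,
\str\big(A_{\epsilon_0\epsilon_1}(x_0,x_1)\cdots
A_{\epsilon_k\epsilon_0}(x_k,x_0)\big)\,dx_1\cdots dx_k .
\end{equation}

\emph{Step 1: the terms that survive.} Where $d(x_i,x_{i+1})\ge r$, the kernel of
$\psi_t(D)$ equals that of $(\psi_t-(\psi_t)^{(r)})(D)$. By Lemmas
\ref{lem:fp}(b) and \ref{lem:calculus} and by \eqref{eq:mu}, we may therefore
restrict all $x_i$ to the $\varepsilon$-ball about $x$, with error $O(t^\infty)$.

Put $x_i=\exp_x(ty_i)$ and $y_0=y_{k+1}=0$. Since $f$ vanishes on each of the $k$
independent subspaces $y_i=y_{i+1}$, $0\le i<k$, we have $|f|\le Ct^k|y|^k$ and
$t^{-k}f\to\ell(y)$. Here $\ell$ is a polynomial of degree $k$ with
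$d_{y_1}\cdots d_{y_k}\ell=\omega_\varphi(x)$.

The $k+1$ factors $t^n$ needed to rescale the kernels come from the $k$ volume
elements and from the top degree in the supertrace. So by Lemma
\ref{lem:two-point}, a term \eqref{eq:word} with $q$ off-diagonal blocks is
$O(t^{k-q})$, locally uniformly in $x$. As $q$ is even, $q\le k$. Only the
$2(k+1)$ terms with $q=k$ survive, and dominated convergence applies to them. Each
has one diagonal block, $p$ blocks $A_{+-}$ and $p$ blocks $A_{-+}$.

\emph{Step 2: a Gaussian integral.} Consider such a term, with diagonal block in
slot $j$. Fix the heat parameters $u_0,\dots,u_k$ of the blocks, so that $u_j=1$.
Put
\[
T=\sum_iu_i,\qquad\Gamma(y)=\prod_{i=0}^kK_{u_i}(y_i,y_{i+1}).
\]
The sign $\epsilon_0\epsilon_j$ is $(-1)^j$, and
$\bigwedge_{i\ne j}(y_i-y_{i+1})^\flat=(-1)^jy_1^\flat\wedge\dots\wedge y_k^\flat$.
So the limit is the supertrace of
\[
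J=\frac{2^{-k}}{u_0\cdots u_k}\int\ell(y)\,
y_1^\flat\wedge\dots\wedge y_k^\flat\wedge\Gamma(y)\,dy .
\]
By \eqref{eq:dK},
\[
d_{y_i}\Gamma=-\frac12\Big(\frac{y_i-y_{i-1}}{u_{i-1}}
+\frac{y_i-y_{i+1}}{u_i}\Big)^\flat\wedge\Gamma .
\]
The tridiagonal $k\times k$ matrix in the bracket has determinant
$T/(u_0\cdots u_k)$, by induction on $k$. Also $d_{y_i}y_l^\flat=0$ for all $i$
and $l$. Therefore
\[
d_{y_1}\cdots d_{y_k}\Gamma=\frac{2^{-k}\,T}{u_0\cdots u_k}\,
y_1^\flat\wedge\dots\wedge y_k^\flat\wedge\Gamma .
\]
Integrating by parts,
\[
J=\frac1T\int\ell\;d_{y_1}\cdots d_{y_k}\Gamma\,dy
=\frac1T\,\omega_\varphi\wedge\int\Gamma\,dy
=\frac1T\,\omega_\varphi\wedge H_T(0).
\]
The last equality is the rescaled limit, justified as in Step 1, of the identity
$\prod_ie^{-u_it^2D^2}=e^{-Tt^2D^2}$ at $(x,x)$.

\emph{Step 3: the constant.} The part of degree $n-k$ of $H_T(0)$ is $T^{-p}$
times that of $H_1(0)$. So the supertrace of $J$ is
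$(-1)^pT^{-p-1}(\AS(M)\wedge\omega_\varphi)_{[n]}$. It remains to integrate over
the parameters of the blocks $A_{+-}$. We have $T=p+1+v_1+\dots+v_p$ with
$v\in[0,1]^p$, and
\[
\int_{[0,1]^p}\frac{dv}{(p+1+v_1+\dots+v_p)^{p+1}}
=\frac1{(p+1)(p+2)\cdots(2p+1)}=\frac{p!}{(2p+1)!}.
\]
Multiplying by half the number of terms, which is $2p+1$, gives the constant
$(-1)^pp!/(2p)!=c_p^{-1}$. \qed

\section{The higher Atiyah--Patodi--Singer index formula}\label{sec:aps}

\begin{theorem}
The limit in Definition \ref{def:eta} exists, and
\[
\Ind_\varphi(D)=\int_{M_0}\chi\,\AS(M_0)\wedge\omega_\varphi
-\frac12\,\eta_\varphi(D_\partial).
\]
\end{theorem}

\begin{proof}
Fix $v\in\cW_\alpha$. Every $P_w(t\,\cdot)$, with $w\in\cW$ and $t>0$, is joined
to $P_v$ by a smooth path of idempotents. By \eqref{eq:pairing} and Proposition
\ref{prop:transgression}, the limit $I(P)=\lim_{r\to\infty}\tau_r(P)$ exists for
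all these idempotents. Along a path of them, the derivative of $I$ is $-\xi$.

\emph{Step 1: large time.} Let $\zeta$ be a smooth function that vanishes near $0$
and equals $1$ outside $(-\alpha,\alpha)$. Then
$\psi(tD_\cyl)=(\zeta\psi_t)(D_\cyl)$, and $\zeta\psi_t=O(t^{-\infty})$ in $\cS$
as $t\to\infty$. By Lemma \ref{lem:calculus},
$\mu_m(\psi(tD_\cyl))=O(t^{-\infty})$, uniformly for $\psi$ in bounded sets. Every
term of $\xi$ has an argument $[\dot P,P]\in\cB$. So \eqref{eq:mu} gives
$\xi(V_t)=O(t^{-\infty})$.

In the same way $\xi=O(t^{-\infty})$ along the path
$u\mapsto P_{w_u}(t\,\cdot)$, where $w_u=(1-u)e^{-\lambda^2/2}+uv$ and
$0\le u\le1$. This path joins $V_t$ to $P_v(t\,\cdot)$. By \eqref{eq:pairing},
$I(V_t)\to\langle[\tau_\varphi],\Ind_\infty(D)\rangle$ as $t\to\infty$. Hence for
every $t>0$,
\begin{equation}\label{eq:key}
c_pI(V_t)=\Ind_\varphi(D)+c_p\int_t^\infty\xi(V_u)\,du .
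\end{equation}

\emph{Step 2: reversing the grading.} We claim that $I^\op(V_t)=-I(V_t)$. We have
$P_v^\op(D)=1-\gamma P_v(D)^*\gamma$ and $e_1^\op=1-e_1$. An idempotent in a
$C^*$-algebra has the same class as its adjoint, so $\Ind^\op(D)=-\Ind(D)$.

On $Z$, compose the reflection $s\mapsto-s$ with multiplication by
$\gamma\,c(ds)$, where $c$ is the Clifford action. This unitary operator commutes
with $D_\cyl$ and anticommutes with $\gamma$. So it conjugates $V_u(D_\cyl)$ to
$V_u^\op(D_\cyl)$. It preserves $f$ and $\chi$ and reverses $s$, and thus changes
the sign of $\sigma_\varphi$. Hence $\xi^\op(V_u)=-\xi(V_u)$. The claim now
follows from \eqref{eq:key} for the two gradings.

\emph{Step 3: small time.} Let $\ch^Z(V_t)$ be the function $\ch(V_t)$ formed on
$Z$. It is independent of $s$. Let $t\le1$ and $s(x)=-r\le-1$. If each entry
$\psi_t$ of $V_t-e_1$ is replaced by $(\psi_t)^{(r/(k+1))}$, the two functions
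agree at $x$, by Lemma \ref{lem:fp}(a). So Lemma \ref{lem:fp}(b), Lemma
\ref{lem:calculus} and \eqref{eq:mu} give
\[
\ch(V_t)(x)-\ch^Z(V_t)(x)=O((t/r)^\infty).
\]
Since $\int_{M_r}\chi\ch(V_t)$ has a limit as $r\to\infty$, this forces
$\int_N\chi\ch^Z(V_t)=0$. Therefore
$I(V_t)=\int_{M_1}\chi\ch(V_t)+O(t^\infty)$, and likewise for the opposite
grading. By Step 2 and Theorem \ref{thm:local},
\[
c_pI(V_t)=\frac{c_p}2\int_{M_1}\chi\,\big(\ch(V_t)-\ch^\op(V_t)\big)+O(t^\infty)
\longrightarrow\int_{M_1}\chi\,\AS(M)\wedge\omega_\varphi .
\]
On the end, $\AS(M)\wedge\omega_\varphi$ is pulled back from $N$, so its top
degree part vanishes. The integral may thus be taken over $M_0$ or over $M$.
Letting $t\downarrow0$ in \eqref{eq:key} proves both assertions.
\end{proof}

This completes the proof of part (4).

\begin{remark}
Step 2 plays the role of the symmetrized idempotent $V\oplus V^*$ used in
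\cite{GMP}, and lets us keep the unsymmetrized eta invariant of \cite{PP2}. The
number of components of $G$ was never used. The proof therefore also applies to
discrete groups with property RD, the setting of \cite{GMP}.
\end{remark}

\end{document}
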